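\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The subspace theorem for closed subschemes]{A short proof of the Schmidt subspace theorem for closed subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the subspace theorem of Heier and Levin, for closed subschemes in general position on an arbitrary projective variety, directly from the classical subspace theorem for linear forms. The proof consists of a dimension count and the choice of one explicit basis of sections for each place. It uses no filtrations, Chow weights or Hilbert weights, and the theorem of Evertse and Ferretti is obtained as a special case instead of being assumed. The same basis yields the lower bound for beta constants in terms of Seshadri constants, with no smoothness hypothesis.
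\end{abstract}

\maketitle

\section{Introduction}
Schmidt's subspace theorem limits how closely a rational point of projective space can approach a family of hyperplanes. It was extended to hypersurfaces by Corvaja and Zannier \cite{CZ}, and to divisors on any projective variety by Evertse and Ferretti \cite{EF}. In the next two statements, $X$ is a projective variety of dimension $n\geq 1$ over a number field $k$, $A$ is an ample Cartier divisor on $X$, and $S$ is a finite set of places of $k$. Divisors and subschemes are defined over $k$, and the remaining notation is recalled in Section~\ref{background}.

\begin{theorem}[Evertse--Ferretti]\label{EFthm}
Suppose that each $v\in S$ is assigned effective Cartier divisors $D_{0,v},\ldots,D_{n,v}$ in general position, with $D_{i,v}\sim d_{i,v}A$ for positive integers $d_{i,v}$. Then for every $\epsilon>0$, the inequality
\[
\sum_{v\in S}\sum_{i=0}^n \frac{\lambda_{D_{i,v},v}(P)}{d_{i,v}}<(n+1+\epsilon)h_A(P)
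\]
holds for all $P\in X(k)$ outside a proper Zariski-closed subset of $X$.
\end{theorem}

Heier and Levin \cite[Theorem 1.3]{HL} showed that the divisors may be replaced by arbitrary closed subschemes, if each is weighted by its Seshadri constant.

\begin{theorem}[Heier--Levin]\label{main}
Suppose that each $v\in S$ is assigned closed subschemes $Y_{0,v},\ldots,Y_{n,v}$ of $X$ in general position. Then for every $\epsilon>0$, the inequality
\[
\sum_{v\in S}\sum_{i=0}^n \epsilon_{Y_{i,v}}(A)\lambda_{Y_{i,v},v}(P)<(n+1+\epsilon)h_A(P)
\]
holds for all $P\in X(k)$ outside a proper Zariski-closed subset $Z$ of $X$.
\end{theorem}

This contains Theorem~\ref{EFthm}, since $\epsilon_D(A)=1/d$ when $D\sim dA$. The purpose of this note is to give a short proof of Theorem~\ref{main}, in full generality, from the subspace theorem for linear forms and textbook facts about ample divisors and heights.

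The proof in \cite{HL} has two stages. First, the subschemes are replaced by linearly equivalent divisors, one at a time, in an induction that maintains general position while passing between $X$ and its blowings-up. Second, Theorem~\ref{EFthm} is applied. Later extensions, such as \cite{HR,Quang,HL2,RWa}, adapt the first stage or quote Theorem~\ref{main} itself.

Most of the difficulty lies in the second stage. The proof of Theorem~\ref{EFthm} in \cite{EF}, which also gives quantitative information that we do not pursue, rests on estimates for Chow weights and Hilbert weights. Ru and Vojta \cite{RV} gave a simpler argument for Cohen--Macaulay varieties, using the filtrations of Autissier \cite{Aut}. For general $X$, one can avoid Chow weights by bounding the Hilbert weights through a filtration of the homogeneous coordinate ring. See Ru and Z.~Wang \cite[Lemma 2.1 and Remark 2.3]{RWa}, who do this with initial ideals, and the earlier work of Ru cited there. In these filtration arguments, the basis of sections to which the subspace theorem is applied is adapted to the local heights of the point $P$.

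We use one basis for each place, and it can be written down at once. A dimension count, which replaces the induction, gives sections $f_0,\ldots,f_n$ of a multiple of $A$ that vanish to high order along the given subschemes and have no common zero. They define a finite morphism $X\to\PP^n$. Take a basis of the field extension $k(X)/k(\PP^n)$, and clear denominators to obtain sections $g_1,\ldots,g_d$. Then the products
\begin{equation}\label{products}
g_jf_0^{\alpha_0}\cdots f_n^{\alpha_n},\qquad 1\leq j\leq d,\quad \alpha_0+\cdots+\alpha_n=m,
\end{equation}
are linearly independent, and as $m\to\infty$ their number is asymptotic to the dimension of the whole space of sections. By symmetry, the average exponent of each $f_i$ is $m/(n+1)$. This is the source of the constant $n+1$.

Several ingredients come from earlier work. The strategy of applying the subspace theorem to a basis with large total vanishing is that of Corvaja and Zannier \cite{CZ}. The reduction to linearly equivalent divisors, and the descent of sections from a blowing-up in the first paragraph of the proof of Lemma~\ref{sections}, are due to Heier and Levin \cite{HL}. The closest precedents for \eqref{products} that we know are the following two. For $X=\PP^n$, Ru and Z.~Wang \cite[Proposition 3.5]{RWb} use a basis of this shape and the same symmetry. They obtain it from the fact that the polynomial ring, being Cohen--Macaulay, is free over the subring generated by the $f_i$. For general $X$, Ru and Vojta \cite[Section 3.2]{RVEF} extend the monomials in $n+1$ sections to a basis. This loses a factor equal to the degree, and serves there to control an error term in the Chow weight estimate. Our observation is that freeness is needed only at the generic point of $\PP^n$, where it is automatic, just as in the classical computation of Hilbert functions by Noether normalization. The singularities of $X$ therefore play no role.

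Section~\ref{background} collects definitions and the standard results that we use. Theorem~\ref{main} is proved in Section~\ref{proof}. In Section~\ref{beta}, which is not needed for that proof, we use the same basis to compare beta constants with Seshadri constants.

\section{Background material}\label{background}
Throughout, $X$ is an integral projective scheme of dimension $n\geq1$ over the number field $k$, not necessarily normal, and $A$ is an ample Cartier divisor on $X$. We write $H^0(X,D)$ for $H^0(X,\OO_X(D))$. The asymptotic Riemann--Roch formula \cite[Sections 1.1 and 1.2]{Laz} states that
\begin{equation}\label{RR}
h^0(X,MA)=\frac{(A^n)}{n!}M^n+O(M^{n-1}).
\end{equation}

Let $Y\neq X$ be a closed subscheme with ideal sheaf $\II_Y$, and let $\pi:\tilde X\to X$ be the blowing-up along $Y$. It is an isomorphism over $X\setminus Y$, and $\II_Y\cdot\OO_{\tilde X}=\OO_{\tilde X}(-E)$ for an effective Cartier divisor $E$. By Serre's comparison of a graded module with the sections of its sheaf (\cite[Exercise II.5.9(b)]{Har}, \cite[Lemma 5.4.24]{Laz}), the natural map gives
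\begin{equation}\label{push}
\II_Y^a=\pi_*\OO_{\tilde X}(-aE)\qquad\text{for all sufficiently large } a.
\end{equation}

The next two definitions are those used in \cite{HL}.

\begin{definition}
The \emph{Seshadri constant} of $Y$ with respect to $A$ is
\[
\epsilon_Y(A)=\sup\{\gamma\in\QQ^{\geq0}\mid \pi^*A-\gamma E\text{ is nef}\}.
\]
\end{definition}

It is finite unless $Y$ is empty. In Theorem~\ref{main}, a term belonging to an empty subscheme is read as $0$.

\begin{definition}
Closed subschemes $Y_0,\ldots,Y_n$ of $X$ are in \emph{general position} if $\dim\bigcap_{i\in I}Y_i\leq n-|I|$ for all $I\subset\{0,\ldots,n\}$, where $\dim\emptyset=-1$.
\end{definition}

The following lemma is standard, and we include its proof.

\begin{lemma}\label{ample}
We have $\epsilon_Y(A)>0$, and $\pi^*A-cE$ is ample for every rational number $c$ with $0<c<\epsilon_Y(A)$.
\end{lemma}

\begin{proof}
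For every large $t$, the sheaf $\II_Y\otimes\OO_X(tA)$ is globally generated. A set of generators embeds $\tilde X$ in some $X\times\PP^q$, so that the hyperplane class of $\PP^q$ restricts to $t\pi^*A-E$. Hence $(t+1)\pi^*A-E$ is ample, and $\epsilon_Y(A)>0$. Now choose $t$ and $\gamma$ with $\frac1{t+1}<c<\gamma$ and $\pi^*A-\gamma E$ nef. Then $\pi^*A-cE$ is a positive combination of an ample class and a nef class, so it is ample \cite[Corollary 1.4.10]{Laz}.
\end{proof}

We write $h_A$ for an absolute logarithmic height attached to $A$. By Northcott's theorem, a subset of $X(k)$ on which $h_A$ is bounded above is finite. For a place $v$, we write $\lambda_{Y,v}:X(k)\setminus Y\to\mathbb{R}$ for a local height of $Y$ in the sense of Silverman \cite[Theorem 2.1]{Sil}. It is defined up to a bounded function, and it is the usual Weil function when $Y$ is a Cartier divisor. Up to bounded functions, local heights have the following properties:
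\begin{enumerate}
\item[(H1)] $\lambda_{Y,v}\geq 0$;
\item[(H2)] $\lambda_{W,v}=\lambda_{Y,v}+\lambda_{Y',v}$ if $\II_W=\II_Y\II_{Y'}$;
\item[(H3)] $\lambda_{W,v}\geq\lambda_{Y,v}$ if $\II_W\subset\II_Y$.
\end{enumerate}
For a nonzero section $s$ of a line bundle, we abbreviate $\lambda_{\dv(s),v}$ to $\lambda_{s,v}$.

The only deep result we need is the subspace theorem for linear forms.

\begin{theorem}[Schmidt, Schlickewei]\label{subspace}
Suppose that $MA$ is very ample, and put $l=h^0(X,MA)$. Let $S$ be a finite set of places of $k$, and for each $v\in S$ let $\BB_v$ be a basis of $H^0(X,MA)$. Then
\[
\sum_{v\in S}\sum_{s\in\BB_v}\lambda_{s,v}(P)\leq (l+1)Mh_A(P)+O(1)
\]
for all $P\in X(k)$ outside a proper Zariski-closed subset of $X$.
\end{theorem}

This is \cite[Theorem 7.2.2]{BG} on $\PP^{l-1}$, with $\epsilon=1$, restricted to the image of $X$ under the embedding given by $|MA|$. Indeed, each $\BB_v$ becomes a system of $l$ independent linear forms, the standard height becomes $Mh_A+O(1)$, and none of the finitely many exceptional hyperplanes contains $X$.

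\section{Proof of Theorem \ref{main}}\label{proof}
We first construct the sections $f_i$.

\begin{lemma}\label{sections}
Let $Y_0,\ldots,Y_n$ be closed subschemes of $X$ in general position, and let $c_i$ be rational numbers with $0<c_i<\epsilon_{Y_i}(A)$. Then there are a positive integer $N$, with every $c_iN$ an integer, and sections
\[
f_i\in V_i:=H^0\bigl(X,\OO_X(NA)\otimes\II_{Y_i}^{c_iN}\bigr)\subset H^0(X,NA),\qquad i=0,\ldots,n,
\]
which, as sections of $\OO_X(NA)$, have no common zero.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the blowing-up along $Y_i$, with divisor $E_i$. By Lemma~\ref{ample}, we can take $N$ so large and divisible that, for each $i$, the number $a=c_iN$ is an integer for which \eqref{push} holds and $N\pi_i^*A-c_iNE_i$ is base point free. By \eqref{push} and the projection formula, the sections of this divisor are the pullbacks of the elements of $V_i$. Since $\pi_i$ is an isomorphism over $X\setminus Y_i$, the elements of $V_i$ have no common zero outside $Y_i$.

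Regard $V=V_0\times\cdots\times V_n$ as an affine space over $k$, and consider the closed set
\[
\Gamma=\{(x,f_0,\ldots,f_n)\in X\times V\mid f_0(x)=\cdots=f_n(x)=0\}.
\]
Partition $X$ into the locally closed sets $X_I=\{x\mid x\in Y_i\Leftrightarrow i\in I\}$, for $I\subset\{0,\ldots,n\}$. General position gives $\dim X_I\leq n-|I|$. For $x\in X_I$, the equations $f_i(x)=0$ with $i\notin I$ are nontrivial linear conditions on distinct factors of $V$. So the part of $\Gamma$ over a nonempty $X_I$ has dimension at most
\[
(n-|I|)+\dim V-(n+1-|I|)=\dim V-1.
\]
Thus the image of $\Gamma$ in $V$ is not dense. As $k$ is infinite, some $k$-point $(f_0,\ldots,f_n)$ of $V$ lies outside it.
\end{proof}

Next we construct the basis. We write $f^\alpha=f_0^{\alpha_0}\cdots f_n^{\alpha_n}$ for $\alpha\in\mathbb{Z}_{\geq0}^{n+1}$.

\begin{lemma}\label{basis}
Suppose that $f_0,\ldots,f_n\in H^0(X,NA)$ have no common zero, where $N\geq1$. Then the $f_i$ are nonzero, and for every large $M$ there is a basis $\BB$ of $H^0(X,MA)$ with the following property. Each $s\in\BB$ is the product of a global section and a monomial $f^{\alpha(s)}$, and
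\[
\prod_{s\in\BB}f^{\alpha(s)}=(f_0\cdots f_n)^{e(M)},\qquad\text{where}\quad
\lim_{M\to\infty}\frac{Ne(M)}{Mh^0(X,MA)}=\frac1{n+1}.
\]
\end{lemma}

\begin{proof}
The morphism $(f_0:\cdots:f_n):X\to\PP^n$ pulls the hyperplane class back to the ample class $NA$. It is therefore finite, hence surjective, and its degree is $d=N^n(A^n)$. In particular the $f_i$ are nonzero, the functions $x_i=f_i/f_0$, $1\leq i\leq n$, are algebraically independent, and $k(X)$ has a basis $u_1,\ldots,u_d$ over $k(x_1,\ldots,x_n)$.

Each $u_j$ is a quotient of two sections of a multiple of $A$, and every large multiple of $A$ has a nonzero section. Hence there is a $b_0$ such that, for every $b\geq b_0$, the $u_j$ have a common denominator of degree $b$: we can write $u_j=g_j/g$ with $g,g_1,\ldots,g_d\in H^0(X,bA)$.

Given $M\geq b_0$, write $M=mN+b$ with $b_0\leq b<b_0+N$, and choose $g,g_1,\ldots,g_d$ for this $b$. The $d\binom{m+n}{n}$ products \eqref{products} lie in $H^0(X,MA)$, and they are linearly independent. Indeed, a linear relation has the form $\sum_jg_jQ_j(f_0,\ldots,f_n)=0$, with forms $Q_j$ of degree $m$ over $k$. Dividing by $gf_0^m$ gives $\sum_ju_jQ_j(1,x_1,\ldots,x_n)=0$, so every $Q_j$ is zero.

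Extend these products to a basis $\BB$ in any way, and put $\alpha(s)=0$ for the added elements. By symmetry, every $f_i$ has the same total exponent, which must be
\[
e(M)=\frac{m}{n+1}\cdot d\binom{m+n}{n}.
\]
As $M\to\infty$ we have $mN\sim M$, and so $d\binom{m+n}{n}\sim (A^n)M^n/n!\sim h^0(X,MA)$ by \eqref{RR}. This gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta>1$ with $\theta^2(n+1)<n+1+\epsilon$. Choose rational numbers $c_{i,v}$ with
\[
\theta^{-1}\epsilon_{Y_{i,v}}(A)<c_{i,v}<\epsilon_{Y_{i,v}}(A),
\]
or $c_{i,v}=1$ if $Y_{i,v}$ is empty. For each $v\in S$, Lemma~\ref{sections} gives an integer $N_v$ and sections $f_{0,v},\ldots,f_{n,v}$, to which we apply Lemma~\ref{basis}. For large $M$ we obtain bases $\BB_v$ of $H^0(X,MA)$ and exponents $e_v$. Put $l=h^0(X,MA)$, which tends to infinity with $M$. Fix $M$ so large that $MA$ is very ample and
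\[
N_ve_v\geq\frac{(l+1)M}{\theta(n+1)}\qquad\text{for all }v\in S.
\]

Let $Z$ be the union of the exceptional set in Theorem~\ref{subspace} and the zero sets of all the $f_{i,v}$ and all $s\in\BB_v$. For $P\in X(k)\setminus Z$ and $v\in S$, we have
\begin{align*}
\sum_{s\in\BB_v}\lambda_{s,v}(P)
&\geq e_v\sum_{i=0}^n\lambda_{f_{i,v},v}(P)+O(1)\\
&\geq N_ve_v\sum_{i=0}^nc_{i,v}\lambda_{Y_{i,v},v}(P)+O(1)\\
&\geq \frac{(l+1)M}{\theta^2(n+1)}\sum_{i=0}^n\epsilon_{Y_{i,v}}(A)\lambda_{Y_{i,v},v}(P)+O(1).
\end{align*}
The first line follows from Lemma~\ref{basis}, (H1) and (H2). The second follows from (H2) and (H3), since the ideal of $\dv(f_{i,v})$ lies in $\II_{Y_{i,v}}^{c_{i,v}N_v}$. The third follows from (H1) and the choice of $c_{i,v}$ and $M$. Summing over $v$ and applying Theorem~\ref{subspace}, we find
\[
\sum_{v\in S}\sum_{i=0}^n\epsilon_{Y_{i,v}}(A)\lambda_{Y_{i,v},v}(P)\leq\theta^2(n+1)h_A(P)+O(1).
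\]
The right-hand side is less than $(n+1+\epsilon)h_A(P)$ once $h_A(P)$ is large enough. By Northcott's theorem only finitely many points remain, and we add them to $Z$.
\end{proof}

\section{Comparing beta constants and Seshadri constants}\label{beta}
With the notation of Section~\ref{background}, let
\[
\beta_{A,Y}=\liminf_{M\to\infty}\frac{\sum_{t\geq1}h^0(\tilde X,M\pi^*A-tE)}{Mh^0(X,MA)}.
\]
This constant appears in the approximation theorem of Ru and J.~T.-Y.~Wang \cite{RW}. For nonsingular $X$, Heier and Levin \cite[Theorem 4.2]{HL} derived the following bound from a concavity theorem of Autissier \cite{Aut}. The two lemmas of Section~\ref{proof} give it directly, for any $X$.

\begin{theorem}
Every nonempty closed subscheme $Y$ of codimension $r\geq1$ in $X$ satisfies
\[
\beta_{A,Y}\geq\frac{r}{n+1}\epsilon_Y(A).
\]
\end{theorem}

\begin{proof}
Let $c$ be rational with $0<c<\epsilon_Y(A)$. The subschemes $Y_0=\cdots=Y_{r-1}=Y$ and $Y_r=\cdots=Y_n=\emptyset$ are in general position. Apply Lemma~\ref{sections} with all $c_i=c$, and then Lemma~\ref{basis}. The sections $\pi^*s$, $s\in\BB$, are linearly independent, and $\pi^*s$ lies in $H^0(\tilde X,M\pi^*A-tE)$ whenever $1\leq t\leq cN\sum_{i<r}\alpha_i(s)$. Counting the pairs $(s,t)$ gives
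\[
\sum_{t\geq1}h^0(\tilde X,M\pi^*A-tE)\geq cN\sum_{s\in\BB}\sum_{i<r}\alpha_i(s)=crNe(M).
\]
Hence $\beta_{A,Y}\geq cr/(n+1)$, and we let $c$ tend to $\epsilon_Y(A)$.
\end{proof}

\end{document}
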